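\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\jobs}{\mathcal{J}}
\newcommand{\work}{\mathrm{work}}
\newcommand{\emax}{e_{\max}}
\newcommand{\Oh}{\mathcal{O}}

\title{Peak Demand Minimization via List Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Nonpreemptive Peak Demand Minimization (NPDM), also called Demand Strip Packing, jobs with given
processing times and energy requirements must be run before a common deadline so that the peak load
is as small as possible. Deppert, Jansen, Khan, Rau, and Tutas, and independently G\'alvez, Grandoni,
Jabal Ameli, and Khodamoradi, showed that the problem has a polynomial-time
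$(5/3+\eps)$-approximation.

We give a short, self-contained proof of this theorem. The algorithm glues the long jobs into a
constant number of bundles, finds the best order of the bundles by exhaustive search, and then runs
list scheduling. It needs no linear program, no containers, no geometric packing, and no case
analysis. The same argument gives an asymptotic efficient polynomial-time approximation scheme
(AEPTAS) whose running time is only singly exponential in $1/\eps$.
\end{abstract}

\section{Introduction}

A power grid has to be built for the moment of highest consumption. Many appliances, however, can run
at any time of the day, as long as they are not interrupted. A smart grid can choose their starting
times so as to flatten the peak.

Nonpreemptive Peak Demand Minimization (NPDM) models this task. An instance consists of a deadline
$D$ and a set $\jobs$ of $n$ jobs, where job $j$ has a processing time $p(j)\le D$ and an energy
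requirement $e(j)$. All these numbers are positive integers. A \emph{schedule} $\sigma$ gives each job
a starting time $\sigma(j)\in\{0,1,2,\dots\}$, and $j$ \emph{runs at} the integer times $t$ with
$\sigma(j)\le t<\sigma(j)+p(j)$. The \emph{load} at time $t$ is the total energy of the jobs running at
$t$, and the \emph{peak} is the largest load. A schedule is \emph{feasible} if $\sigma(j)+p(j)\le D$
for all $j$. We look for a feasible schedule of minimum peak.

If job $j$ is drawn as a rectangle of width $p(j)$ and height $e(j)$, then NPDM becomes a relaxation of
strip packing in which the vertical slices of a rectangle may lie at different heights. For strip
packing, the ratio $3$ of Baker et al.~\cite{BCR80} was lowered in several steps to $2$ by
Steinberg~\cite{Ste97}, and later to $5/3+\eps$ by Harren et al.~\cite{HJPS14}.

For NPDM, a ratio below $3/2$ is impossible unless $\mathrm{P}=\mathrm{NP}$~\cite{YMML14}. The barrier of
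$2$ was broken in 2021 by two independent $(5/3+\eps)$-approximations. Deppert et al.~\cite{DJKRT23}
treat two extreme cases with Steinberg's algorithm. In the remaining case they compute a schedule of
almost all jobs by linear programming and rearrange it to make room for the others. G\'alvez et
al.~\cite{GGJK21} sort the tall jobs, guess a set of containers, and fill them with an approximation
scheme for generalized assignment. Eberle et al.~\cite{EHRW25} have since reached $3/2+\eps$ by a much
longer argument.

\subsection{Our Contributions}

We reprove the two theorems of Deppert et al.~\cite{DJKRT23}. The guarantees are theirs; our
contribution is a simpler algorithm and proof. Let $\opt$ be the minimum peak and $\emax$ the largest
energy requirement. Running times count arithmetic operations.

\begin{thm}\label{thm:aeptas}
For every $\eps\in(0,1]$, a feasible schedule with peak at most $(1+\eps)\opt+\emax$ can be computed in
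time $\Oh(n\log n)+2^{\Oh(1/\eps^5)}$.
\end{thm}

In~\cite{DJKRT23} the second term of the running time is doubly exponential in $1/\eps$. The main
theorem follows from at most $n+1$ calls of the routine behind Theorem~\ref{thm:aeptas}.

\begin{thm}\label{thm:main}
For every $\eps\in(0,1]$, a feasible schedule with peak at most $(5/3+\eps)\opt$ can be computed in
time $\Oh(n^2\log n)+n\cdot 2^{\Oh(1/\eps^5)}$.
\end{thm}

The simplest earlier proof that we know, and the closest to ours, is that of G\'alvez et
al.~\cite{GGJK21}. We take two ideas from it: the tall jobs can be moved to the front of the schedule
(our Lemma~\ref{lem:tall}, proved again below), and the narrow jobs can be added last by an area
argument. Two observations replace the rest of their proof.

First, the wide jobs can be glued into constantly many bundles by a fixed rule that uses no knowledge of
an optimal schedule, and this costs only $\eps\opt$ (Lemma~\ref{lem:flat}). So there is no class of
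medium jobs to set aside, no container to guess, no assignment problem to solve, and no leftover job to
reinsert. Second, it suffices to find the right \emph{order} of the bundles. One pass of list
scheduling then places the wide and the narrow jobs alike (Lemma~\ref{lem:list}), which replaces their
left-pushing step and their packing lemma for sorted profiles. The proof uses no external result.

\subsection{Related Work}

Our tools have classical roots. List scheduling under a resource constraint was analyzed by Garey and
Graham~\cite{GG75}. Cutting a sorted list into blocks of equal size is the linear grouping of Fernandez
de la Vega and Lueker~\cite{FL81}, which Kenyon and R\'emila~\cite{KR00} applied to wide rectangles.
Deppert et al.~\cite{DJKRT23} use a grouping of this kind to reduce the number of starting times, as we
do in the first step of Lemma~\ref{lem:flat}. Merging small jobs until only constantly many remain is a
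technique of Fishkin et al.~\cite{FJM01} for machine scheduling.

In pseudo-polynomial time, NPDM admits a $(5/4+\eps)$-approximation, and the constant $5/4$ is
tight~\cite{JRT24}. Recent work treats the online problem~\cite{BEMRV26,HJSW26} and the corresponding
bin packing problem~\cite{KKRSV26}.

\section{Preliminaries}

\paragraph{Notation.}
For a set $X$ of jobs, $p(X)$ and $e(X)$ are its total processing time and total energy, and
$p_{\max}(X)$ and $\emax(X)$ are the corresponding maxima (zero if $X$ is empty). Let
\[
  \work(\jobs):=\sum_{j\in\jobs}p(j)e(j)\qquad\text{and}\qquad A:=\work(\jobs)/D .
\]
In every schedule of $\jobs$ the loads at all times add up to $AD$. Hence $A\le\opt$. A set $R$ of jobs
is placed \emph{as a row} if its jobs run one directly after another from time $0$, in order of
nonincreasing energy. The load of a row never increases over time.

\paragraph{List scheduling.}
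This subroutine receives a set $R$ of jobs, a list $j_1,\dots,j_m$ of further jobs, and a capacity $C$
that is at least the energy of each single job. It places $R$ as a row and sets $\sigma(j_0):=0$. Then,
for $i=1,\dots,m$, it starts $j_i$ at the first time $t\ge\sigma(j_{i-1})$ at which the jobs placed so
far have load at most $C-e(j_i)$. The deadline is ignored. With a priority queue of completion times,
this takes time $\Oh(n\log n)$.

\begin{lem}\label{lem:list}
The schedule $\sigma$ produced by list scheduling has the following properties.
\begin{enumerate}[label=\textup{(\alph*)},itemsep=2pt]
\item Its peak is at most $C$.
\item Let $\sigma'$ be a schedule of $R\cup\{j_1,\dots,j_q\}$ with peak at most $C$ that places the same
  row and satisfies $\sigma'(j_1)\le\dots\le\sigma'(j_q)$. Then $\sigma(j_i)\le\sigma'(j_i)$ for all
  $i\le q$.
\item If $e(j_i)\le h$ for all $i$, then the load exceeds $C-h$ at every time before $\sigma(j_m)$.
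\end{enumerate}
\end{lem}

\begin{proof}
(a) When $j_i$ is placed, the load is nonincreasing from time $\sigma(j_{i-1})$ on, because none of
$j_1,\dots,j_{i-1}$ starts later. So $j_i$ fits during its whole processing time.

(b) We use induction on $i$. Let $t:=\sigma'(j_i)$; then $t\ge\sigma(j_{i-1})$. If a job $j_\ell$ with
$\ell<i$ runs at $t$ in $\sigma$, then
\[
  \sigma'(j_\ell)\le t<\sigma(j_\ell)+p(j_\ell)\le\sigma'(j_\ell)+p(j_\ell).
\]
So $j_\ell$ also runs at $t$ in $\sigma'$, as does $j_i$. Thus $j_i$ meets a load of at most $C-e(j_i)$
at time $t$, and it is started at $t$ or earlier.

(c) Every such time lies in some interval $[\sigma(j_{i-1}),\sigma(j_i))$ and was rejected for $j_i$.
\end{proof}

\section{Finding room for the tall jobs}

Let $R\subseteq\jobs$ with $p(R)\le D$. We reserve room for the row $R$ by a single job $\rho$ with
processing time $p(R)$ and energy $\emax(R)$. Let $\opt_R$ be the minimum peak of a feasible schedule of
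$(\jobs\setminus R)\cup\{\rho\}$ that starts $\rho$ at time $0$. If $R$ is empty, we omit $\rho$, so that
$\opt_\emptyset=\opt$. The next lemma and its proof idea are due to G\'alvez et al.~\cite{GGJK21}.

\begin{lem}\label{lem:tall}
The set $R:=\{j\in\jobs : e(j)>\frac23\opt\}$ satisfies $p(R)\le D$ and $\opt_R\le\frac53\opt$.
\end{lem}

\begin{proof}
Fix an optimal schedule, and let $S$ be the set of times at which a job of $R$ runs. No two jobs of $R$
run together, so $p(R)=|S|\le D$. At every time in $S$, the jobs outside $R$ have load at most
$\frac13\opt$. Call a job outside $R$ \emph{crossing} if it runs at some time in $S$, and \emph{free}
otherwise.

The crossing jobs stay where they are. A crossing job that runs at time $t$ also runs at the last time
of $S$ that is at most $t$, or at the first time of $S$ that is at least $t$. Hence the load of the
crossing jobs is at most $\frac23\opt$ everywhere.

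Renumber the times in $\{0,\dots,D-1\}\setminus S$ as $|S|,\dots,D-1$, keeping their order. A free job
occupies consecutive times outside $S$. These receive consecutive new numbers, and we move the job
there. The free jobs still have load at most $\opt$, and none of them runs before time $|S|$. Now start
$\rho$ at time $0$. As $e(\rho)\le\opt$, the free jobs and $\rho$ together have load at most $\opt$.
Adding the crossing jobs gives the claim.
\end{proof}

\section{General algorithm}

Both theorems rest on the following statement, which is proved in Section~\ref{sec:aeptas}.

\begin{thm}\label{thm:row}
Given an integer $k\ge2$ and a set $R\subseteq\jobs$ with $p(R)\le D$, one can compute in time
$\Oh(n\log n)+2^{\Oh(k^5)}$ a feasible schedule of $\jobs$ with peak at most
\[
  \max\bigl\{\opt_R,\;A+\emax(\jobs\setminus R)\bigr\}+4A/k .
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
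Let $k:=\lceil4/\eps\rceil$ and sort the jobs by nonincreasing energy. Apply Theorem~\ref{thm:row} to
every prefix $R$ of this order with $p(R)\le D$, including the empty one, and return the best schedule.
One of these at most $n+1$ prefixes is the set from Lemma~\ref{lem:tall}. Since $A\le\opt$, the peak
obtained for it is at most
\[
  \max\bigl\{\tfrac53\opt,\;\opt+\tfrac23\opt\bigr\}+\eps\opt=\bigl(\tfrac53+\eps\bigr)\opt.\qedhere
\]
\end{proof}

\section{AEPTAS for NPDM}\label{sec:aeptas}

Theorem~\ref{thm:aeptas} is the case $R=\emptyset$, $k=\lceil4/\eps\rceil$ of Theorem~\ref{thm:row}. It
remains to prove Theorem~\ref{thm:row}, so fix $k$ and $R$.

\subsection*{Classification of jobs}

A job $j\in\jobs\setminus R$ is \emph{wide} if $p(j)>D/k$, and \emph{narrow} otherwise. As the total work
is $AD$, the wide jobs have total energy less than $kA$. A wide job is \emph{flat} if its energy is at
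most $\delta:=A/k^3$. Let $F$ be the set of flat jobs.

To \emph{cut} a list of flat jobs \emph{at} a value $x\ge\delta$ means to split it into consecutive
blocks, closing each block as soon as its energy reaches $x$. Every block has energy less than $2x$, and
every block but the last has energy at least $x$.

Sort $F$ by nonincreasing processing time and cut this list at $\delta$. We call the blocks
$B_1,B_2,\dots$ \emph{bundles}. In addition, each wide job that is not flat forms a bundle by itself. All
bundles but one have energy at least $\delta$, and their total energy is less than $kA=k^4\delta$. So
there are at most $k^4$ bundles. We schedule a bundle $B$ as one job with energy $e(B)$ and processing
time $p_{\max}(B)$.

\subsection*{Placement of flat jobs}

\begin{lem}\label{lem:flat}
For every feasible schedule $\sigma$ of $F$, there is a feasible schedule of the bundles
$B_1,B_2,\dots$ whose load exceeds that of $\sigma$ by at most $4A/k$ at every time.
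\end{lem}

\begin{proof}
\emph{Step 1: few starting times.}
Sort $F$ by starting time and cut this list at $A/k$. This gives \emph{groups} $G_1,\dots,G_q$, and
$q\le k^2$ because $e(F)<kA$. Let $s_g$ be the earliest starting time in $G_g$, and let $s_{q+1}:=D$.
Define $\sigma'$ by starting all jobs of $G_g$ at $s_g$. No job is delayed, so $\sigma'$ is feasible. If a
job of $G_g$ runs at $t$ in $\sigma'$ but not in $\sigma$, then $s_g\le t<s_{g+1}$. For each $t$ this holds
for at most one $g$. Thus the load grows by at most $2A/k$.

\emph{Step 2: from jobs to bundles.}
We assign $B_1,B_2,\dots$ to the groups, in this order. Let
\[
  F_i:=\{j\in F : p(j)\ge p_{\max}(B_i)\}.
\]
This set contains $B_1,\dots,B_{i-1}$ and at least one job of $B_i$, so
$e(F_i)>e(B_1)+\dots+e(B_{i-1})$. Hence there is a group $G_g$ such that
\begin{equation}\label{eq:deficit}
  \text{the bundles assigned to $G_g$ before $B_i$ have total energy less than } e(F_i\cap G_g).
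\end{equation}
We assign $B_i$ to $G_g$ and start it at $s_g$. By~\eqref{eq:deficit}, the set $F_i\cap G_g$ is not
empty. Its jobs start at $s_g$ in $\sigma'$ and are at least as long as $B_i$, so $B_i$ meets the
deadline.

To bound the load, fix a time $t$ and a group $G_g$. Among the bundles assigned to $G_g$ that run at $t$,
if there are any, let $B_i$ have the largest index. By~\eqref{eq:deficit}, these bundles have total
energy less than $e(F_i\cap G_g)+2\delta$. Since $B_i$ runs at $t$, every job of $F_i\cap G_g$ runs at $t$
in $\sigma'$. So the bundles assigned to $G_g$ exceed the load of $G_g$ in $\sigma'$ by at most
$2\delta$. Over all groups, the excess is at most $2\delta k^2=2A/k$.
\end{proof}

\subsection*{Algorithm to place all jobs}

Let $h:=\emax(\jobs\setminus R)$. The algorithm has two steps.
\begin{enumerate}[itemsep=2pt]
\item Compute a feasible schedule of $\rho$ and all bundles that starts $\rho$ at time $0$ and has
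  minimum peak. Call this peak $P$.
\item List the wide jobs in order of the starting times of their bundles, followed by the narrow jobs in
  any order. Run list scheduling on this list, with row $R$ and capacity
  \[
    C:=\max\Bigl\{P,\;h+\frac{k}{k-1}A\Bigr\}.
  \]
\end{enumerate}
Note that $C\ge\max\{e(\rho),h\}$, so $C$ is at least the energy of each single job.

\begin{proof}[Proof of Theorem~\ref{thm:row}]
\emph{Running time.}
Step~1 concerns at most $k^4+1$ jobs, and $P$ is the total energy of a subset of them. We run list
scheduling with row $\{\rho\}$ for every order of the bundles and every subset sum that is admissible as a
capacity, and keep the best feasible result. By Lemma~\ref{lem:list}(a) and~(b), capacity $P$ and the
order of the starting times in an optimal solution give a feasible schedule with peak $P$. There are at
most $(k^4)!\cdot2^{k^4+1}$ runs, so Step~1 takes time $2^{\Oh(k^5)}$. Everything else takes time
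$\Oh(n\log n)$.

\emph{Peak.}
Take a schedule that attains $\opt_R$, delete the narrow jobs, and replace the flat jobs by their bundles
as in Lemma~\ref{lem:flat}. This shows $P\le\opt_R+4A/k$. Moreover $\frac{k}{k-1}A\le A+2A/k$. So $C$ is at
most the claimed bound, and by Lemma~\ref{lem:list}(a) the peak of the output is at most $C$.

\emph{Feasibility.}
The row ends at time $p(R)\le D$. In the schedule from Step~1, replace $\rho$ by the row $R$, and replace
each bundle by its jobs, all starting when the bundle does. No load increases, so we obtain a feasible
schedule of $R$ and the wide jobs with peak at most $C$. Its starting times are nondecreasing along the
list. By Lemma~\ref{lem:list}(b), all wide jobs meet the deadline in the output.

Finally, suppose that a narrow job starts at time $s$. By Lemma~\ref{lem:list}(c), each of the $s$
earlier times has load at least $C-h\ge\frac{k}{k-1}A$. All loads add up to $AD$, so $s\le D-D/k$. The job
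has processing time at most $D/k$, and therefore it also meets the deadline.
\end{proof}

\section{Conclusion}

Gluing the wide jobs and searching over their orders suffices for both the AEPTAS and the
$(5/3+\eps)$-approximation for NPDM. The constant $5/3$ arises only from balancing
Lemma~\ref{lem:tall} against the term $A+\emax(\jobs\setminus R)$ in Theorem~\ref{thm:row}. We leave open
whether the $(3/2+\eps)$-approximation of Eberle et al.~\cite{EHRW25} has a similarly short proof.

\end{document}
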